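\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Rep}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\Wone}{$\mathsf W[1]$}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\val}{val}

\title{Parameterized algorithms for covering and packing\\ with arbitrary convex sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covering points in the plane with $k$ convex sets from a given family is as hard as general \textsc{Set Cover}. We prove that it becomes fixed-parameter tractable under \emph{$\delta$-extension}, where the chosen sets may be enlarged by a factor $1+\delta$. The running time is $2^{(k/\delta)^{O(1)}}$ times a polynomial, with no assumption on shapes, aspect ratios, orientations or coordinates. For weighted sets we obtain a parameterized approximation scheme. Kowalska and Pilipczuk treated the case of segments.

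We also determine where tractability ends. For every fixed $\delta$, finding a cover of optimum weight is \Wone-hard for axis-parallel rectangles, and the unweighted problem is \Wone-hard for boxes in $\R^3$.

Finally, we prove that \textsc{Weighted Independent Set} of arbitrary convex polygons is fixed-parameter tractable under $\delta$-shrinking. This answers the parameterized part of a question of Pilipczuk, van Leeuwen and Wiese.
\end{abstract}

\section{Introduction}

An instance of \textsc{Geometric Set Cover} consists of a finite set of points $\U\subseteq\R^d$ and a finite family $\F$ of objects. One asks for at most $k$ objects that together contain $\U$. In the weighted variant, objects have nonnegative weights and one asks for the lightest such cover. Throughout, objects are compact and convex, coordinates and weights are rational, and $N$ denotes the bit size of the input.

\paragraph*{Parameterization.}
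Covering with $k$ lines is fixed-parameter tractable (FPT) in $k$~\cite{LM}, and so is covering with $k$ segments~\cite{KP}. Two-dimensional objects are much harder. Marx~\cite{M05} proved \Wone-hardness for unit squares, and Marx and Pilipczuk~\cite{MP} showed that for rectangles, brute force is essentially optimal under the Exponential Time Hypothesis (ETH).

Arbitrary convex polygons encode every set system on $\{1,\dots,n\}$: represent $i$ by the point $(i,i^2)$, and a set by the convex hull of its elements. So for convex objects the problem is $\mathsf W[2]$-hard.

\paragraph*{$\delta$-extension and $\delta$-shrinking.}
For a convex set $L$ and $\delta>0$, let
\[
L^{+\delta}=L+\tfrac{\delta}{2}(L-L),\qquad\text{where } L-L=\{x-y: x,y\in L\}.
\]
If $L$ is centrally symmetric, this is $L$ scaled by $1+\delta$ about its center. If $L$ is any convex set of dimension at most two, then $L^{+\delta}$ is contained in $L$ scaled by $1+3\delta/2$ about its centroid. In \emph{covering with $\delta$-extension}, only the extensions of the output objects need to cover $\U$, whereas the output competes against covers by the original objects. (The definition in~\cite{KP} omits the boundary of the extension. Halving $\delta$ accounts for this.)

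Har-Peled and Lee~\cite{HL} gave a polynomial-time approximation scheme (PTAS) for fat objects under a relaxation of this kind. Kowalska and Pilipczuk~\cite{KP} set out to understand how much the relaxation helps without fatness. They proved that weighted covering with segments, which is \Wone-hard, becomes FPT in $k$ and $\delta$. They also ruled out a PTAS unless $\mathsf P=\mathsf{NP}$. Since extension does nothing to lines, the recent hardness of \textsc{Point Line Cover}~\cite{PLC} rules out every constant ratio in polynomial time. It is therefore natural to seek parameterized algorithms for general convex objects.

The corresponding relaxation of \textsc{Independent Set} is \emph{$\delta$-shrinking}~\cite{ACW}. Let $L^{-\delta}$ be $L$ scaled by $1-\delta$ about its centroid. Only the shrunken output objects have to be disjoint. Wiese~\cite{W} gave a PTAS for convex polygons with shrinking. Pilipczuk, van Leeuwen and Wiese~\cite{PLW} gave a randomized FPT algorithm and an efficient PTAS for axis-parallel rectangles, and asked whether these extend to arbitrary convex polygons.

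\paragraph*{Coresets.}
The algorithm of~\cite{KP} finds a subset of $\U$ of bounded size such that any $k$ segments covering it cover $\U$ after extension. Agarwal, Procopiuc and Varadarajan~\cite{APV} constructed related coresets for cylinders of equal radius. Har-Peled~\cite{H} showed that they do not exist for two slabs in $\R^3$. Edwards and Varadarajan~\cite{EV} obtained coresets for slabs whose size is polynomial in the bit length of the coordinates, but the exponent depends on $k$.

This approach fails already for two axis-parallel rectangles. Take the points $(K^t,K^{-t})$ for $t=1,\dots,n$, where $K>1+\delta$. For each $t$, the rectangles $[0,K^{t-1}]\times[0,1]$ and $[0,K^n]\times[0,K^{-t-1}]$ cover every point but the $t$-th, and they miss that point even after extension. Thus no point can be discarded.

\paragraph*{Our contribution.}
The main result is that $\delta$-extension nevertheless makes covering tractable for all convex sets in the plane. The objects may even lie in different planes of $\R^d$. Besides the points, the algorithm only needs to know which points lie in which objects.

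\begin{theorem}\label{thm:cover}
There is an algorithm that, given points $\U\subseteq\R^d$, a family $\F$ of convex sets of dimension at most two, an integer $k$ and $\delta\in(0,1)$, runs in time $2^{(k/\delta)^{O(1)}}\cdot N^{O(1)}$. It either outputs at most $k$ objects whose $\delta$-extensions cover $\U$, or correctly reports that $\U$ cannot be covered by at most $k$ objects of $\F$.
\end{theorem}

\begin{theorem}\label{thm:pas}
In the setting of Theorem~\ref{thm:cover}, suppose that the objects are weighted and $\epsilon\in(0,1)$ is given. At the cost of a factor $(3k/\epsilon)^k N^{O(1)}$ in the running time, one can ensure that the output weighs at most $1+\epsilon$ times as much as any cover of $\U$ by at most $k$ objects of $\F$.
\end{theorem}

It is necessary to treat $\delta$ as a parameter, since the encoding of set systems above is unaffected by extension with $\delta=1/n^2$. For packing we obtain the optimum weight, by a deterministic algorithm.

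\begin{theorem}\label{thm:pack}
There is an algorithm that, given a family $\F$ of weighted convex polygons in the plane (segments and points allowed), an integer $k$ and $\delta\in(0,1)$, runs in time $f(k,\delta)\cdot N^{O(1)}$ for a computable function $f$. It outputs at most $k$ objects whose $\delta$-shrinkings are pairwise disjoint, and whose weight is at least that of any subfamily of at most $k$ pairwise disjoint objects.
\end{theorem}

Neither the approximation in Theorem~\ref{thm:pas} nor the bound on the dimension in Theorem~\ref{thm:cover} can be dropped. Call an instance \emph{$\delta$-stable} if $L^{+\delta}\cap\U=L\cap\U$ for every $L\in\F$. On such instances the relaxed problem coincides with the original one.

\begin{theorem}\label{thm:hard}
For every fixed $\delta>0$, the following problems are \Wone-hard in $k$ on $\delta$-stable instances:
\begin{enumerate}
\item[(a)] weighted covering with axis-parallel rectangles in the plane;
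\item[(b)] unweighted covering with arbitrarily oriented boxes in $\R^3$.
\end{enumerate}
Under ETH, neither can be solved in time $f(k)\cdot N^{o(k/\log k)}$ for any computable $f$.
\end{theorem}

Together with~\cite{KP}, this classifies covering with $\delta$-extension by dimension.
\begin{center}
\begin{tabular}{l|ccc}
objects & unweighted & weight within $1+\epsilon$ & optimum weight\\\hline
segments in $\R^2$ \cite{KP} & FPT & FPT & FPT\\
convex sets in $\R^2$ & FPT & FPT & \Wone-hard\\
convex sets in $\R^3$ & \Wone-hard & \Wone-hard & \Wone-hard
\end{tabular}
\end{center}
The hard entries are not specific to boxes. Every box $B$ satisfies $B\subseteq C'\subseteq B^{+c}$ for some affine image $C'$ of any fixed convex body $C$ of the same dimension, where $c$ is a constant. As $\delta$ is arbitrary in Theorem~\ref{thm:hard}, the lower bounds also hold for triangles and ellipses, and for tetrahedra and ellipsoids, respectively.

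We do not know whether the dependence on $k$ in Theorem~\ref{thm:cover} can be lowered to $k^{O(k)}$, as it can for segments. We also do not settle the other part of the question of~\cite{PLW}, which asks for an efficient PTAS.

\paragraph*{Organization.}
Section~\ref{sec:alg} contains the proofs of Theorems~\ref{thm:cover}, \ref{thm:pas} and~\ref{thm:pack}. The reductions for Theorem~\ref{thm:hard} are in Section~\ref{sec:hard}.

\section{Algorithms}\label{sec:alg}

After decreasing $\delta$ by a factor of at most two, we assume that $1/\delta$ is an integer.

\subsection{Covering with $\delta$-extension}

Both covering results follow from a version with lists.

\begin{theorem}\label{thm:lists}
Given $\U\subseteq\R^d$ and nonempty families $\F_1,\dots,\F_k$ of convex sets of dimension at most two, one can in time $2^{(k/\delta)^{O(1)}}N^{O(1)}$ either find $R_i\in\F_i$ with $\U\subseteq\bigcup_iR_i^{+\delta}$, or correctly report that there are no $O_i\in\F_i$ with $\U\subseteq\bigcup_iO_i$.
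\end{theorem}

The algorithm repeatedly takes a farthest uncovered point and guesses which object of the solution contains it. This pattern comes from algorithms for $k$-center~\cite{G,BHI}. Here the guessed points do not determine an object even approximately, because they need not reveal its width. We therefore let a tentative object, possibly much too wide, stand in for it. When a tentative object is replaced, points that were covered may become uncovered again. The main task is to bound the number of replacements.

We replace every object $L$ with the convex hull of $L\cap\U$. This preserves incidences and can only make extensions smaller. Membership in $L^{+\delta}$ can now be tested by linear programming. Put $\eta=\delta/8$.

\paragraph*{Representatives.}
The \emph{zone} of a nonempty set $X\subseteq\U$ is
\[
Z(X)=\{p\in\U\cap\aff X:\ \diam(X\cup\{p\})\le(1+\eta)\diam X\},
\]
where $\aff X$ is the affine hull. We set $Z(\emptyset)=\emptyset$. Inside the zone, boundedly many objects represent all objects that contain $X$. The proof uses an affine normalization followed by a grid, as in the construction of kernels in~\cite{AHV}.

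\begin{lemma}\label{lem:rep}
Let $X\subseteq\U$, and let $\G$ be a nonempty family of convex sets of dimension at most two, each containing $X$. In polynomial time one can find $\Rep\subseteq\G$ of size $2^{O(\delta^{-3})}$ such that for every $O\in\G$, some $R\in\Rep$ satisfies $O\cap Z(X)\subseteq R^{+\delta}$.
\end{lemma}

\begin{proof}
If $|X|\le1$, then $Z(X)=X$ and any one member of $\G$ suffices. Otherwise let $q,q'\in X$ realize the diameter of $X$. If $X$ is collinear, then $Z(X)$ lies on the segment $qq'$ prolonged by $\eta\|q-q'\|$ at both ends. Again any one member suffices.

In the remaining case $\aff X$ is a plane that contains all members of $\G$. Choose orthogonal coordinates in this plane with $q=(0,0)$ and $q'=(1,0)$. Every point $(x,y)\in Z(X)$ has $-\eta\le x\le1+\eta$. For $L\in\G$, let $h(L)>0$ be the largest value of $|y|$ on $L\cap Z(X)$. Let $W\in\G$ maximize $h$, and rescale the second coordinate so that $h(W)=1$.

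For every $L\in\G$ we have
\begin{equation}\label{eq:slack}
(\alpha,\beta)\in\tfrac\delta2(L-L)\qquad\text{whenever}\qquad|\alpha|+3|\beta|/h(L)\le4\eta.
\end{equation}
Indeed, take $z=(x_0,y_0)\in L\cap Z(X)$ with $|y_0|=h(L)$, so that $|x_0|\le2$. Then
\[
(\alpha,\beta)=(\alpha-\beta x_0/y_0)(q'-q)+(\beta/y_0)(z-q).
\]
The absolute values of the two coefficients sum to at most $4\eta=\delta/2$. The set $L-L$ is convex, is symmetric about the origin, and contains $q'-q$ and $z-q$. This proves~\eqref{eq:slack}.

Partition $[-\eta,1+\eta]\times[-1,1]$ into $O(\eta^{-3})$ cells of width $\eta$ and height $\eta^2$. The \emph{signature} of $L$ is the set of cells that meet $L\cap Z(X)$. Group the objects with $h(L)>\eta$ by their signatures, and let $\Rep$ consist of $W$ and one object from each group.

Consider $O\in\G$. If $h(O)\le\eta$, then each point of $O\cap Z(X)$ differs from a point of the segment $qq'\subseteq W$ by at most $\eta$ in each coordinate. By~\eqref{eq:slack}, it lies in $W^{+\delta}$. If $h(O)>\eta$, let $R$ be the object chosen from the group of $O$. Each point of $O\cap Z(X)$ shares a cell with a point of $R$. Since $h(R)>\eta$, it lies in $R^{+\delta}$ by~\eqref{eq:slack}.
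\end{proof}

This lemma is the step that fails in dimension three. In a plane, the single widest object represents all the much thinner ones, at every scale.

\paragraph*{The branching procedure.}
For each $i\in\{1,\dots,k\}$ we maintain a set of \emph{witnesses} $X_i\subseteq\U$ and a tentative object $R_i\in\F_i$. Initially $X_i=\emptyset$ and $R_i$ is arbitrary. Define
\[
T_i=R_i^{+\delta}\cap Z(X_i),
\]
and call a point of $\U$ \emph{exposed} if it lies in no $T_i$. The first point inserted into $X_i$ is the \emph{anchor} $a_i$. The \emph{depth} of a point is its distance to the nearest anchor, or $\infty$ if there is none yet.

If no point is exposed, we output $R_1,\dots,R_k$, whose extensions then cover $\U$. Otherwise we perform a \emph{round}:
\begin{enumerate}
\item[(1)] Select an exposed point $p$ of maximum depth.
\item[(2)] Branch over $i\in\{1,\dots,k\}$ and insert $p$ into $X_i$. Abandon the branch if no object of $\F_i$ contains $X_i$.
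\item[(3)] Apply Lemma~\ref{lem:rep} to $X_i$ and $\{L\in\F_i:X_i\subseteq L\}$. Branch over the choice of a new $R_i$ from $\Rep$.
\end{enumerate}

Suppose that objects $O_i\in\F_i$ cover $\U$. Call a branch \emph{faithful} if after each of its rounds
\[
X_i\subseteq O_i\quad\text{and}\quad O_i\cap Z(X_i)\subseteq T_i\qquad\text{for all }i.
\]
These conditions hold initially. While some point is exposed, a faithful branch has a faithful continuation: choose $i$ with $p\in O_i$, and let $R_i$ be the representative of $O_i$.

\begin{lemma}\label{lem:rounds}
A faithful branch has $O\big(k^4\delta^{-2}\log^2(2/\delta)\big)$ rounds.
\end{lemma}

\begin{proof}
Put $\Gamma=8/\eta$ and $\lambda=\lceil\log_{1+\eta}\Gamma\rceil=O(\delta^{-1}\log(2/\delta))$. The \emph{length} of an index $j$ is $\ell_j=\diam X_j$, taken to be $0$ if $X_j$ is empty. Lengths never decrease. By the definition of the zone,
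\begin{equation}\label{eq:zone}
\depth(x)\le\|x-a_j\|\le2\ell_j\qquad\text{for all }x\in T_j.
\end{equation}

Consider a round that inserts $p$ into $X_i$. As $p\in O_i$ was exposed, faithfulness shows that $p\notin Z(X_i)$ before the insertion. At most $3k$ rounds increase the dimension of some $\aff X_i$, including those that create anchors. Call all other rounds \emph{stretching}. A stretching round raises the length of $i$ from some $\ell>0$ to $\ell'>(1+\eta)\ell$. Let $s=\|p-a_i\|$. From $s\le\ell'\le\ell+s$ we get
\begin{equation}\label{eq:stretch}
\eta\ell'/2\le s\le\ell'.
\end{equation}
A stretching round is \emph{regular} if $\depth(p)\ge s/2$, and \emph{irregular} otherwise.

In an irregular round, some anchor $a_j$ has $\|p-a_j\|<s/2$, and hence $s/2<\|a_i-a_j\|<3s/2$. By~\eqref{eq:stretch},
\[
\tfrac23\|a_i-a_j\|<\ell'<\tfrac4\eta\|a_i-a_j\|.
\]
Anchors never change, and the ratio of these two bounds is less than $\Gamma$. So each pair $(i,j)$ accounts for at most $\lambda+1$ irregular rounds. In total, $O(k^2\lambda)$ rounds are not regular.

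A \emph{phase} is a maximal sequence of consecutive regular rounds. There are $O(k^2\lambda)$ phases. No anchor is created during a phase, so depths stay fixed. By~\eqref{eq:stretch}, every regular round satisfies
\begin{equation}\label{eq:regular}
\depth(p)\le\ell'\le\tfrac4\eta\depth(p).
\end{equation}
The depths of the selected points need not decrease, because replacing a tentative object may expose deeper points. However, they cannot grow much.

\begin{claim}\label{cl:drift}
If a round of a phase selects a point of depth $\rho$, then all later rounds of this phase select points of depth at most $2\Gamma^k\rho$.
\end{claim}

\begin{proof}[Proof of the claim]
Consider the state just before the given round, and note that $\rho>0$. One of the $k+1$ intervals $(\Gamma^m\rho,\Gamma^{m+1}\rho]$, for $0\le m\le k$, contains none of the $k$ lengths. Write it as $(r,\Gamma r]$, and let $J$ be the set of indices of length greater than $\Gamma r$. All other indices have length at most $r$.

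A point of $\U$ of depth greater than $2r$ is not exposed, because $\rho\le r$ is the maximum depth of an exposed point. By~\eqref{eq:zone}, it must lie in $T_j$ for some $j\in J$. Hence, as long as no index of $J$ has been updated, the selected point has depth at most $2r$. By~\eqref{eq:regular}, the index updated in that round then has new length at most $\Gamma r$, so it is not in $J$. By induction, no index of $J$ is updated in the rest of the phase, and all selected points have depth at most $2r\le2\Gamma^k\rho$.
\end{proof}

Fix a phase and an index $i$. Let $\rho$ be the depth selected in the first round of the phase that updates $i$. After this round $\ell_i\ge\rho$, by~\eqref{eq:regular}. By Claim~\ref{cl:drift} and~\eqref{eq:regular}, we have $\ell_i\le\Gamma^{k+1}\rho$ until the phase ends. Thus the phase updates $i$ at most $1+(k+1)\lambda$ times. Each phase therefore has $O(k^2\lambda)$ rounds, and the branch has $O(k^4\lambda^2)$ rounds.
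\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
Explore all branches, cutting each off after the number of rounds allowed by Lemma~\ref{lem:rounds}. Any output is valid. If a cover exists, then a maximal faithful branch reaches a state with no exposed point within this bound. So if no branch produces an output, we may report that there is no cover. Each round takes polynomial time and has $k\cdot2^{O(\delta^{-3})}$ continuations, which gives the stated running time.
\end{proof}

Theorem~\ref{thm:cover} is the case $\F_1=\dots=\F_k=\F$. Weights are handled by rounding, much as in~\cite{KP}.

\begin{proof}[Proof of Theorem~\ref{thm:pas}]
Let $O_1,\dots,O_{k'}$ be a lightest cover with $k'\le k$. Guess $k'$ and the largest weight $w$ in this cover, and discard all heavier objects. If $w=0$, apply Theorem~\ref{thm:cover}. Otherwise round the weights up to multiples of $\epsilon w/k$, which leaves at most $3k/\epsilon$ values. Guess the rounded weight of each $O_i$, and let $\F_i$ consist of the objects with this rounded weight. For the correct guesses, Theorem~\ref{thm:lists} returns objects whose weight exceeds the optimum by at most $\epsilon w$, and $w$ is at most the optimum. We output the lightest solution found over all guesses.
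\end{proof}

\subsection{Packing with $\delta$-shrinking}

We now prove Theorem~\ref{thm:pack}. The key fact is that, in suitable affine coordinates, a shrunken solution always splits into two parts separated by a gap of size depending only on $k$ and $\delta$.

Let $V$ be the set of vertices of the polygons $L^{-\delta}$, for $L\in\F$. A \emph{frame} is a tuple $(v_0,\dots,v_m)$ of affinely independent points of $V$, where $m\in\{1,2\}$. It defines coordinates on its affine hull, with origin $v_0$ and basis vectors $v_i-v_0$. For $\A\subseteq\F$, write $S(\A)=\bigcup_{L\in\A}L^{-\delta}$. A frame \emph{encloses} $\A$ if $S(\A)$ lies in its cube $[-1,1]^m$. It \emph{fits} $\A$ if, in addition, its points belong to $S(\A)$.

Every family of at least two disjoint objects has a fitting frame. If $S(\A)$ is collinear, take its two extreme points. Otherwise take three of its vertices that span a triangle of maximum area. The coordinates of every other vertex are then ratios of signed areas, and lie in $[-1,1]$.

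Put $\sigma=\delta/(400k^3)$ and $\gamma=\sigma^{k+1}$.

\begin{lemma}\label{lem:gap}
Let $\A$ consist of between $2$ and $k$ pairwise disjoint objects, and measure Euclidean distances in the coordinates of a frame fitting $\A$. Then $\A$ has a partition into nonempty families $\A_1,\A_2$ such that $S(\A_1)$ and $S(\A_2)$ are at distance at least $\gamma$.
\end{lemma}

\begin{proof}
Let $L_1,L_2,\dots$ be the objects, and put $S_i=L_i^{-\delta}$. Suppose that there is no such partition. Then the graph that joins $S_i$ and $S_j$ whenever their distance is less than $\gamma$ is connected.

Assume first that the frame is two-dimensional. We observe:
\begin{quote}
$(\ast)$\quad If $i\ne j$ and $S_i,S_j$ are at distance at most $r$, then all points of $S_i\cup S_j$ are within distance $4r/\delta$ of a common line.
\end{quote}
To see this, take a line separating $L_i$ from $L_j$, and let $b$ be the width of $L_i$ in the direction normal to it. The centroid of a planar convex set is at least a third of the width away from each of the two supporting lines. So the distance from $S_i$ to the separating line is at least $\delta b/3$. This distance is also at most $r$. Hence $b\le3r/\delta$, and all of $S_i$ is within $r+b\le4r/\delta$ of the line. The same holds for $S_j$.

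One of the intervals $(\sigma^{t+1},\sigma^t]$, for $0\le t\le k$, contains the diameter of no $S_i$. Put $D=\sigma^t$. Call $S_i$ \emph{large} if its diameter exceeds $D$; all other sets have diameter at most $\sigma D$. Let $r=2k\sigma D$ and $u=4r/\delta$. As $\gamma\le\sigma D$, connectivity shows that any two large sets are joined by a sequence of at most $k$ large sets in which consecutive ones are at distance at most $r$.

Fix a diametral segment in each large set. If a large set lies within $u$ of a line, then its segment makes an angle of at most $\arcsin(2u/D)\le\pi u/D$ with this line. By $(\ast)$, any two of the fixed segments thus make an angle of at most $2\pi(k-1)u/D$. Let $\nu$ be a unit vector orthogonal to one of them, or any unit vector if no set is large.

Every large set has a neighbor in the graph. So by $(\ast)$ it lies within $u$ of a line, and this line makes an angle of at most $2\pi ku/D$ with $\nu^\perp$. The set has diameter less than $3$, so its width in direction $\nu$ is at most
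\[
6\pi ku/D+2u\le20ku/D=160k^2\sigma/\delta.
\]
The sets that are not large obey the same bound. By connectivity, the width of $S(\A)$ in direction $\nu$ is at most $k(160k^2\sigma/\delta+\gamma)<1/2$. But $S(\A)$ contains $(0,0)$, $(1,0)$ and $(0,1)$, so its width in every direction is at least $1/\sqrt2$. This is a contradiction.

If the frame is one-dimensional, the objects are disjoint intervals on a line. The argument for $(\ast)$, with a separating point, shows that each $S_i$ has length at most $3\gamma/\delta$. Then $S(\A)$ has diameter at most $4k\gamma/\delta<1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Put $\mu=\gamma/8^{k+1}$. For each frame, divide its cube $[-2,2]^m$ into closed cells of side $\mu$. A \emph{window} is either a union of cells of one frame, or the whole plane. There are $2^{O(\mu^{-2})}|V|^3$ windows.

For a window $W$ and $1\le j\le k$, define $\val(W,j)$ as the maximum of:
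\begin{itemize}
\item zero;
\item the weights of the objects $L$ with $L^{-\delta}\subseteq W$;
\item the sums $\val(W_1,j_1)+\val(W_2,j_2)$, where $W_1,W_2\subseteq W$ are disjoint windows, $j_1,j_2\ge1$, and $j_1+j_2\le j$.
\end{itemize}
Dynamic programming computes all these values in time $f(k,\delta)N^{O(1)}$. With each value it finds at most $j$ objects of that total weight whose shrinkings are pairwise disjoint and lie in $W$. We output the family found for $\val(\R^2,k)$.

To bound its weight, let $\A$ be a family of $j$ pairwise disjoint objects, where $1\le j\le k$. For a frame $\Phi$ enclosing $\A$, let $W_\Phi(\A)$ be the union of the cells of $\Phi$ that are within $\ell_\infty$-distance $8^j\mu$ of $S(\A)$. We prove by induction on $j$ that $\val(W,j)$ is at least the weight of $\A$, both for $W=W_\Phi(\A)$ and for $W=\R^2$. This is clear for $j=1$.

For $j\ge2$, choose a frame $\Psi$ fitting $\A$, and take the partition $\A_1,\A_2$ from Lemma~\ref{lem:gap}. Let $W_t=W_\Psi(\A_t)$ for $t=1,2$. In the coordinates of $\Psi$, every point of $W_t$ is within $\ell_\infty$-distance $2\cdot8^{j-1}\mu\le\gamma/32$ of $S(\A_t)$. Hence $W_1$ and $W_2$ are disjoint.

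The points of $\Psi$ lie in $S(\A)$, so each basis vector of $\Psi$ has $\ell_\infty$-norm at most $2$ in the coordinates of $\Phi$. Passing from $\Psi$ to $\Phi$ therefore multiplies $\ell_\infty$-distances by at most $4$. In the coordinates of $\Phi$, every point of $W_t$ is then within $8^j\mu$ of $S(\A)$, and so $W_t\subseteq W_\Phi(\A)$. The recurrence and the induction hypothesis for $\A_1$ and $\A_2$ complete the proof.
\end{proof}

\section{\Wone-hardness of covering with $\delta$-extension}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. As in~\cite{KP}, we reduce from \textsc{Partitioned Subgraph Isomorphism}. Its input is a graph $H$ on $\{1,\dots,h\}$ and a graph $G$ whose vertices are colored with $1,\dots,h$. The task is to choose a vertex $\phi(a)$ of each color $a$ so that $\phi(a)\phi(b)\in E(G)$ for all $ab\in E(H)$. Let $E_{ab}$ be the set of edges of $G$ between colors $a$ and $b$. We may assume that it is empty unless $ab\in E(H)$.

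\begin{theorem}[\cite{M10}, in the form used in~\cite{KP}]\label{thm:psi}
\textsc{Partitioned Subgraph Isomorphism} with $3$-regular $H$ is \Wone-hard in $h$. Under ETH, it cannot be solved in time $f(h)\cdot|V(G)|^{o(h/\log h)}$ for any computable $f$.
\end{theorem}

For each part of Theorem~\ref{thm:hard}, it suffices to construct in polynomial time an equivalent $\delta$-stable instance with $k=O(h)$. Fix an integer $K>1+\delta$.

\subsection{Weighted rectangles}

We keep the layout of rows and columns from the reduction for weighted segments in~\cite{KP}, but bend each row into a hyperbola to make it stable.

\paragraph*{Points.}
Let $M=2|E(G)|+1$. Give the edges $e$ of $G$ distinct even numbers $\xi(e)\in[1,M]$, so that each $E_{ab}$ receives consecutive even numbers. Row $a$ has a point at \emph{position} $t$ for every odd $t\in[1,M]$, and for every $t=\xi(e)$ such that $e$ has an endpoint of color $a$. This point is $(K^t,\,2a+K^{-t})$.

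\paragraph*{Rectangles.}
For $1\le s\le t\le M$, the \emph{interval} $[s,t]$ of row $a$ is the rectangle
\[
[0,K^t]\times[2a,\,2a+K^{-s}].
\]
Both it and its extension contain exactly the points of row $a$ with positions in $[s,t]$.

Let $f_1,f_2,f_3$ be the edges of $H$ at $a$, ordered according to the numbers given to $E_{f_1},E_{f_2},E_{f_3}$. For every triple of edges $e_i\in E_{f_i}$ with a common endpoint of color $a$, we include the following intervals of row $a$:
\begin{equation}\label{eq:four}
[1,\xi(e_1)-1],\quad[\xi(e_1)+1,\xi(e_2)-1],\quad[\xi(e_2)+1,\xi(e_3)-1],\quad[\xi(e_3)+1,M].
\end{equation}
For each $e\in E(G)$ we also include the \emph{column} $[K^{\xi(e)},K^{\xi(e)}+1/K]\times[0,2h+1]$. Both it and its extension contain exactly the two points at position $\xi(e)$.

The instance is thus $\delta$-stable. The weight of a rectangle is the number of points it contains, and $k=4h+3h/2$.

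\begin{lemma}
There is a cover with at most $k$ rectangles and weight at most $|\U|$ if and only if the input instance has a solution.
\end{lemma}

\begin{proof}
Given a solution $\phi$, take the columns of the edges $\phi(a)\phi(b)$ and, in each row, the corresponding intervals~\eqref{eq:four}. These $k$ rectangles cover each point exactly once.

Conversely, a cover of weight at most $|\U|$ covers each point exactly once. Intervals have odd endpoints, and only intervals cover odd positions. So in row $a$, one chosen interval starts at $1$, and after a chosen interval ending at $t<M$ the next starts at $t+2$. Following this chain shows that the chosen intervals have the form~\eqref{eq:four}, for edges $e_1,e_2,e_3$ with a common endpoint $\phi(a)$ of color $a$. The three remaining points of the row are covered by the columns of these edges.

Let $e\in E_{ab}$ be one of these edges. Its column also covers position $\xi(e)$ of row $b$. So no chosen interval covers that point, and $e$ is incident to $\phi(b)$. Hence $\phi(a)\phi(b)=e\in E(G)$.
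\end{proof}

This proves part (a) of Theorem~\ref{thm:hard}.

\subsection{Unweighted boxes in three dimensions}

Without weights, we force equalities through a cycle of inequalities. This is a familiar device for exact covering problems; see~\cite{M05,BCC} for gadgets in this spirit. The third dimension allows us to make such a cycle stable. By adding isolated vertices, assume that all color classes have the same size $n-1$, and number the vertices of each class by $1,\dots,n-1$.

\paragraph*{Vertex gadget.}
Index the coordinates of $\R^3$ by $\mathbb Z_3$. For $j\in\mathbb Z_3$ and $0\le t<n$, let $q_{j,t}$ be the point whose coordinates $j$, $j+1$, $j+2$ are $K^{n-t}$, $K^t$, $1$, respectively. These points form \emph{side} $j$ of the gadget, and $q_{j,0}$ is a \emph{corner}. For $1\le s<n$, let $B_{j,s}$ be the box whose ranges in coordinates $j$, $j+1$, $j+2$ are
\[
[0,K^n],\qquad[0,K^{s-1}],\qquad[0,K^{n-s-1}].
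\]
Comparing exponents shows that both $B_{j,s}$ and its extension contain exactly the following points of the gadget:
\begin{equation}\label{eq:box}
q_{j,t}\ \text{ for }t<s,\qquad\text{and}\qquad q_{j-1,t}\ \text{ for }t>s.
\end{equation}
In particular, they contain no $q_{j+1,t}$, as this would require both $n-t\le s-1$ and $t\le n-s-1$.

\paragraph*{Placement.}
We use one translated copy of the gadget for each vertex $a$ of $H$, and assign its three sides bijectively to the edges of $H$ at $a$. We also add one point $z_{ab}$ for each $ab\in E(H)$.

The translation vectors, and then the points $z_{ab}$, are chosen one at a time. Each has the form $(\tau,\tau^2,\tau^3)$, where the values $\tau$ are distinct multiples of $K^{n+1}$. Thus the extended boxes of a gadget contain no points from outside it. When placing a gadget, we ensure that no line through points of two different gadgets contains a third point. When placing $z_{ab}$, we avoid all planes spanned by three earlier points. Each choice has to avoid polynomially many lines or planes, each of which excludes at most three values of $\tau$. So the placement takes polynomial time.

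Let $p$ and $p'$ be points of gadgets $a$ and $b$, where $ab\in E(H)$. Then $p,p',z_{ab}$ span a plane containing no other point of $\U$. Indeed, any other point placed before $z_{ab}$ spans, together with $p$ and $p'$, a plane that $z_{ab}$ avoids. Every later point avoids the plane of $p,p',z_{ab}$ by its choice.

\paragraph*{Edge boxes.}
Consider an edge $e\in E_{ab}$ whose endpoints have numbers $s$ and $s'$. Let $p$ be the point with index $s$ on the side of gadget $a$ assigned to $ab$. Define $p'$ in gadget $b$ in the same way, using $s'$. Take a rectangle containing $p,p',z_{ab}$, and thicken it to a box $D_e$ so thin that its extension contains no other point of $\U$. Coordinates of polynomial bit length suffice for this.

The resulting instance is $\delta$-stable. We set $k=3h+3h/2$.

\begin{lemma}
There is a cover with at most $k$ boxes if and only if the input instance has a solution.
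\end{lemma}

\begin{proof}
Given a solution $\phi$, take in gadget $a$ the three boxes $B_{j,s}$, where $s$ is the number of $\phi(a)$. By~\eqref{eq:box}, they leave only the three points $q_{j,s}$ of this gadget uncovered. The boxes $D_{\phi(a)\phi(b)}$ cover these points and all points $z_{ab}$.

Conversely, the corners and the points $z_{ab}$ are $k$ points in total, and every box contains exactly one of them. So a cover of size at most $k$ consists of one box $B_{j,s_j}$ for each corner of each gadget, and one edge box for each edge of $H$.

Fix a gadget $a$. By~\eqref{eq:box}, its three chosen boxes miss the points $q_{j,t}$ with $s_j\le t\le s_{j+1}$. The chosen edge boxes cover only one point of side $j$, so $s_{j+1}\le s_j$. As this holds for all $j\in\mathbb Z_3$, the three numbers $s_j$ have a common value $s$. Let $\phi(a)$ be the vertex of color $a$ numbered $s$. On each side, the point $q_{j,s}$ must be covered by an edge box. Hence the edge chosen for $ab\in E(H)$ has endpoints $\phi(a)$ and $\phi(b)$, and $\phi$ is a solution.
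\end{proof}

This proves part (b), and completes the proof of Theorem~\ref{thm:hard}.

\end{document}
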